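\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\sub}{\mathsf{sub}}
\newcommand{\con}{\text{\copyright}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\nrhd}{\mathrel{\not\!\rhd}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\First}{\mathsf{First}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Acc}{\mathsf{A}}
\newcommand{\Gr}{\mathsf{G}}

\title{Which logics have finite two-dimensional proof systems?}
\author{Claude}
\date{Autonomous unpublished manuscript}

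\begin{document}
\maketitle

\begin{abstract}
A logic with no finite Hilbert-style axiomatization may acquire one, and even an analytic one, when the rules are allowed to speak of rejection as well as of acceptance. Greati and Marcos showed this for the paraconsistent logic \textbf{mCi}. We determine how far the phenomenon extends among finitary logics over a finite signature with a connective of arity at least two. Such a logic has a finite two-dimensional system in its own language exactly when it is recursively enumerable. It has one whose proofs can be confined to a set of formulas computed from the goal in polynomial time exactly when its consequence problem is in coNP. If the logic satisfies a weak principle of replacement of equivalents, as algebraizable logics and the usual modal logics do, it has a finite analytic system exactly when it is determined by finitely many finite \emph{deterministic} matrices. Further dimensions change none of these answers. Finally, we allow analytic proofs to combine several subformulas at a time. Using Ramsey theory, and no assumption from complexity theory, we show that intuitionistic logic still has no finite analytic system in any dimension, and neither does a certain logic decidable in polynomial time.
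\end{abstract}

\section{Introduction}

A propositional logic tells which collections of formulas follow from which. A Hilbert-style system, or \emph{H-system}, presents this information by schematic rules that look just like the statements they generate. One would like such a presentation to be \emph{finite}. One would also like it to be \emph{analytic}, so that the formulas needed in a proof are obtained, in a fixed finite number of ways, from the subformulas of the statement being proved.

Whether these wishes can be met depends on the formalism. With single-conclusion rules, even a finite matrix may lack a finite axiomatization~\cite{wronski}. With multiple conclusions this no longer happens~\cite{ss}, and every sufficiently expressive finite non-deterministic matrix has a finite analytic system~\cite{mc,cm}. The latter result was carried over in~\cite{gmm} to the two-dimensional consequence relations of~\cite{bmw}, in which formulas may be accepted and, independently, rejected. Greati and Marcos~\cite{gm} then showed that the second dimension is useful even if one cares only about the first. The logic \textbf{mCi} has no finite one-dimensional H-system, yet it is the acceptance part of a finite analytic two-dimensional one. Their method starts from a finite non-deterministic matrix and a suitable second set of designated values. It leaves open which logics, whatever their semantics, can be treated by adding dimensions.

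Our first goal is to settle this question for analytic systems, within the class of logics that allow for replacement of equivalents. We ask for very little: either the logic is finitely equivalential, or some compound such as $p\land p$ or $\neg\neg p$ is interchangeable with $p$ in all contexts. We prove that \emph{such a logic has a finite analytic system, in some finite dimension, if and only if it is determined by finitely many finite deterministic matrices} (Theorem~\ref{thm:analytic}). This is a converse to the axiomatization results just cited. It also shows that, for these logics, finite non-deterministic matrices achieve nothing that finitely many deterministic ones do not. The classical impossibility theorems of G\"odel~\cite{godel} and Dugundji~\cite{dugundji} were known to extend to non-deterministic matrices for particular logics (see the introduction of~\cite{lop}), while the lack of a characterization of the logics with a finite non-deterministic semantics is pointed out in~\cite[Remark 2.5]{cmr}.

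Our second goal is to find out what happens when analyticity is dropped or relaxed. Assume that some connective has arity at least two. We prove that \emph{a logic has a finite two-dimensional system if and only if it is recursively enumerable} (Theorem~\ref{thm:re}). No connective is added. This is a propositional counterpart of the theorems of Kleene~\cite{kleene} and of Craig and Vaught~\cite{cv} on finite axiomatizability with additional predicates. Call a system \emph{polynomially local} when a set of formulas sufficient for proving a provable statement can be computed from it in polynomial time (cf.~\cite{lev}); this is the feature of analytic systems on which bounded proof search relies. We prove that \emph{a logic has a finite polynomially local two-dimensional system if and only if its consequence problem is in} coNP (Theorem~\ref{thm:conp}). The closest earlier result is the characterization of polynomial time by local Horn rules, due to Givan and McAllester~\cite{givan}. Their rules act on ground terms, use as many auxiliary predicates as needed, and detect that two terms are distinct. Here there is a single auxiliary attitude, and schematic rules cannot detect that two variables are distinct.

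Between analyticity and polynomial locality lies the option of allowing fixed combinations of several subformulas. We show that this helps G\"odel logic, but does not suffice for intuitionistic logic (Theorem~\ref{thm:ipc}), nor for all logics decidable in polynomial time (Theorem~\ref{thm:ptime}). In particular, polynomial locality cannot be replaced by this form of analyticity in the characterization of coNP.

Section~\ref{sec:prelim} fixes notation and a coding device, and Section~\ref{sec:systems} recalls logics and H-systems. Section~\ref{sec:analytic} treats analytic systems. Section~\ref{sec:finite} gives the construction behind the two computational characterizations, and Section~\ref{sec:ramsey} contains the Ramsey-theoretic results. We close with some consequences and open questions. Four proofs of a more routine nature are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

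Throughout, $\Sigma$ is a finite propositional signature, $P$ is a denumerable set of variables, and $L$ is the algebra of $\Sigma$-formulas over $P$. A \emph{substitution} is an endomorphism of $L$. A \emph{compound} is a formula that is not a variable, and a formula is \emph{unary} if exactly one variable, taken to be $p$, occurs in it. We write $\sub(\Phi)$ for the set of subformulas of members of $\Phi$. Algorithms receive and produce formulas as directed acyclic graphs, so a repeated subformula counts only once towards the size of an input.

An \emph{nd-matrix} consists of a non-empty set $V$ of values, a subset of designated values, and a map $V^k\to\wp(V)$ for each $k$-ary connective $\con$~\cite{al,blz}. It is \emph{total} if these maps never return $\varnothing$, and it is a \emph{matrix} if they only return singletons. A \emph{valuation} is a map $g:L\to V$ such that always $g(\con(\varphi_1,\dots,\varphi_k))\in\con(g(\varphi_1),\dots,g(\varphi_k))$.

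Call $\Sigma$ \emph{branching} if it has a connective $\con$ of arity at least two. In that case put $x*y:=\con(x,y,\dots,y)$, and let $t_1(x):=x*x$ and $t_{i+1}(x):=x*t_i(x)$. Suppose we are given countably many auxiliary symbols, numbered by distinct positive integers, each with a positive arity. If $Q$ has number $i$ and arity $k$, its \emph{code} with \emph{arguments} $\varphi_1,\dots,\varphi_k$ is the $\Sigma$-formula
\[
Q[\varphi_1,\dots,\varphi_k]:=t_i(\varphi_1)*(\varphi_1*(\varphi_2*(\cdots*\varphi_k))).
\]
Coding commutes with substitutions, and the arguments of a code are among its subformulas.

\begin{lemma}\label{lem:codes}
A code determines its symbol and its arguments.
\end{lemma}
\begin{proof}
The operation $*$ is injective. So the code determines $t_i(\varphi_1)$, and hence the left component $\varphi_1$ of that formula. The formulas $t_1(\varphi_1),t_2(\varphi_1),\dots$ are distinct, which determines $i$ and therefore $k$. The remaining arguments are read off the right component of the code.
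\end{proof}

\section{Consequence relations and H-systems in several dimensions}\label{sec:systems}

By a \emph{logic} we mean a finitary, substitution-invariant relation $\rhd$ between sets of formulas that satisfies overlap, dilution and cut for sets; these are the standard one-dimensional logics of~\cite{gm}. A set $Y\subseteq L$ is \emph{admissible} if $Y\nrhd L\setminus Y$. By dilution and cut, $\Phi\nrhd\Psi$ iff some admissible set includes $\Phi$ and is disjoint from $\Psi$. By substitution-invariance, if $Y$ is admissible then so is $\sigma^{-1}[Y]$, for every substitution $\sigma$.

A set of nd-matrices \emph{determines} $\rhd$ when $\Phi\nrhd\Psi$ holds iff some valuation in one of them designates all of $\Phi$ and nothing in $\Psi$. A logic is \emph{finite-valued} if it is determined by a finite set of finite matrices. It is \emph{recursively enumerable}, or \emph{in} coNP, if the set of pairs of finite sets with $\Phi\rhd\Psi$ is so.

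Let $d\geq1$. A \emph{signed formula} is a pair $i{:}\varphi$ with $1\leq i\leq d$. A \emph{$d$-dimensional statement} $\Phi\Rightarrow\Psi$ consists of two sets of signed formulas, its antecedent and its succedent. We read $1{:}\varphi$ as `$\varphi$ is accepted' and $2{:}\varphi$ as `$\varphi$ is rejected'. For $d=2$ we get the $\mathsf B$-statements of~\cite{gmm,gm} in a different notation. Statements that only use the sign $1$ are identified with pairs of sets of formulas. We write $\sub(s)$ for the set of subformulas of the formulas in a statement $s$.

A \emph{finite $d$-dimensional system} $\R$ is a finite set of finite statements, called \emph{schemas}; their substitution instances are the \emph{rule instances} of $\R$. A \emph{proof} of $\Phi\Rightarrow\Psi$ is a finite tree labelled by sets of signed formulas, whose root is labelled by a subset of $\Phi$. At each inner node a rule instance is applied whose antecedent is included in the label. The node has one child for each member of the succedent, which is added to the label; if the succedent is empty, the branch is discontinued. Every branch must be discontinued or end in a label that meets $\Psi$. The proof is \emph{within} $\Lambda\subseteq L$ if only formulas of $\Lambda$ appear in its labels.

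The provable statements that only use the sign $1$ form a logic, and we say that $\R$ \emph{axiomatizes} it, or is a system \emph{for} it. In the terminology of~\cite{gm}, this is the logic inhabiting the $\mathsf t$-aspect of the relation induced by $\R$.

It will be convenient to work with the following semantics. A \emph{labelling} of $\Lambda$ is a map $\mu:\Lambda\to\wp(\{1,\dots,d\})$, and $i{:}\varphi$ \emph{holds} under $\mu$ if $i\in\mu(\varphi)$. The labelling \emph{refutes} a statement whose formulas lie in $\Lambda$ if all of its antecedent holds and nothing in its succedent does. It is a \emph{$\Lambda$-model} of $\R$ if it refutes no rule instance whose formulas lie in $\Lambda$. A \emph{model} is an $L$-model.

\begin{lemma}[cf.~\cite{ss,gmm}]\label{lem:models}
A statement whose formulas lie in $\Lambda$ has a proof within $\Lambda$ iff no $\Lambda$-model refutes it.
\end{lemma}

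In particular, if $\R$ axiomatizes $\rhd$, the admissible sets are exactly the sets $Y_\mu$ of formulas accepted by models $\mu$ of $\R$.

\begin{definition}\label{def:analytic}
For a finite set $\Theta$ of formulas with $p\in\Theta$, let
\[
\Theta(s):=\{\sigma(\theta)\mid\theta\in\Theta,\ \sigma:P\to\sub(s)\}.
\]
The system $\R$ is \emph{$\Theta$-analytic} if every provable statement $s$ has a proof within $\Theta(s)$. It is \emph{analytic} if this holds for some finite set $\Theta$ of unary formulas, and \emph{polyadically analytic} if it holds for some finite $\Theta$. It is \emph{polynomially local} if from each finite statement $s$ one can compute in polynomial time a set $\Lambda(s)$, containing the formulas of $s$, such that $s$ has a proof within $\Lambda(s)$ whenever it is provable.
\end{definition}

The first notion is that of~\cite{gm}, where $\Theta$ is a set of separators. We make explicit that $\Theta$ is finite, as it is for the finite systems constructed there. Each of the three properties implies the next. All of them are preserved when a system is regarded as having further, unused, dimensions.

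\section{Logics with replacement and analytic systems are finite-valued}\label{sec:analytic}

We begin by saying what is meant by replacement. Below, $\gamma(p,\bar q)$ ranges over all formulas, and $p'$ is a further variable.

\begin{definition}\label{def:replacement}
A logic \emph{has replacement} if it satisfies at least one of the following conditions.
\begin{description}
\item[(R1)] There is a finite set $\Delta(p,p')$ of formulas in the variables $p,p'$ such that $\varnothing\rhd\delta(p,p)$ for all $\delta\in\Delta$, and $\Delta(p,p'),\gamma(p,\bar q)\rhd\gamma(p',\bar q)$ for all $\gamma$.
\item[(R2)] There is a unary compound $e(p)$ such that $\gamma(p,\bar q)\rhd\gamma(e(p),\bar q)$ and $\gamma(e(p),\bar q)\rhd\gamma(p,\bar q)$ for all $\gamma$.
\end{description}
\end{definition}

Both conditions concern single-conclusion statements only. Condition (R1) holds in the finitely equivalential logics~\cite{czelakowski}, and so in all logics algebraizable in the sense of~\cite{bp}. Condition (R2) holds, with $e(p)=p\land p$, in every self-extensional logic with a conjunction. Thus intermediate logics, congruential modal logics under local or global consequence, and the usual fuzzy and relevance logics all have replacement.

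For the next three lemmas, let $\R$ be a finite $d$-dimensional system for $\rhd$ that is $\Theta$-analytic, with $\Theta$ finite and unary. Let $r\geq1$ bound the number of subformulas of each schema of $\R$. Given a model $\mu$, write $\alpha\equiv_\mu\beta$ when
\[
\gamma(\alpha,\bar\chi)\in Y_\mu\iff\gamma(\beta,\bar\chi)\in Y_\mu\qquad\text{for all formulas $\gamma(p,\bar q)$ and $\bar\chi$.}
\]
This is the Leibniz congruence of $Y_\mu$. It is a congruence of $L$, and $Y_\mu$ is a union of its classes.

\begin{lemma}\label{lem:quotient}
If the number of classes of $\equiv_\mu$ has a finite bound independent of $\mu$, then $\rhd$ is finite-valued.
\end{lemma}
\begin{proof}
Consider the matrices $\langle L/{\equiv_\mu},Y_\mu/{\equiv_\mu}\rangle$. Each valuation in such a matrix is a substitution $\sigma$ followed by the quotient map, so it designates the admissible set $\sigma^{-1}[Y_\mu]$. Every admissible set arises this way, with $\sigma$ the identity. Hence these matrices determine $\rhd$. As $\Sigma$ is finite, there are finitely many of them up to isomorphism.
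\end{proof}

To bound the number of classes we use a pumping argument. A formula can be linked to another by a long chain of equivalences. An analytic proof sees a bounded amount of information at each link, and a rule instance touches a bounded number of links. If two inequivalent formulas look alike along the chain, we may read one end of the chain as the first and the other end as the second, and no rule instance notices the change.

\begin{lemma}\label{lem:R1}
If \textup{(R1)} holds, the number of classes of $\equiv_\mu$ is bounded independently of $\mu$.
\end{lemma}
\begin{proof}
Let $E:=\{\theta(\varepsilon(p,p))\mid\theta\in\Theta,\ \varepsilon\in\sub(\Delta)\}$. Suppose that $\mu(\eta(\alpha))=\mu(\eta(\beta))$ for all $\eta\in E$. We show that $\alpha\equiv_\mu\beta$, which gives the bound $2^{d|E|}$. If not, we may assume that $\gamma(\alpha,\bar\chi)\in Y_\mu$ and $\gamma(\beta,\bar\chi)\notin Y_\mu$. Put $M:=r+2$ and take new variables $p_0,\dots,p_M$. By (R1), the statement
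\[
s:=\quad\gamma(p_0,\bar q),\ \Delta(p_0,p_1),\dots,\Delta(p_{M-1},p_M)\ \Rightarrow\ \gamma(p_M,\bar q)
\]
is valid. For $1\leq n\leq M$, let $h_n$ be a substitution sending $\bar q$ to $\bar\chi$, and sending $p_j$ to $\alpha$ if $j<n$ and to $\beta$ otherwise.

Let $\psi\in\Theta(s)$. If $\psi$ comes from a subformula of $\gamma(p_0,\bar q)$ or of $\gamma(p_M,\bar q)$, then $h_n(\psi)$ does not depend on $n$. Otherwise $\psi=\theta(\varepsilon(p_{j-1},p_j))$ for some $j$. Then, for $n\neq j$, the formula $h_n(\psi)$ is $\eta(\alpha)$ or $\eta(\beta)$, where $\eta=\theta(\varepsilon(p,p))\in E$. In both cases $\mu(h_n(\psi))$ takes the same value for all $n$ with at most one exception. Call this value $\nu(\psi)$.

A rule instance lying in $\Theta(s)$ has at most $r$ formulas, so for some $n$ the labellings $\nu$ and $\mu\circ h_n$ agree on all of them. If $\nu$ refuted the instance, $\mu$ would refute its image under $h_n$. Hence $\nu$ is a $\Theta(s)$-model. It refutes $s$, since $\Delta(\alpha,\alpha)\cup\Delta(\beta,\beta)\subseteq Y_\mu$. By Lemma~\ref{lem:models}, this contradicts analyticity.
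\end{proof}

Under (R2) the chain is $p,e(p),e^2(p),\dots$, and it has to be cut by a map that is not a substitution.

\begin{lemma}\label{lem:R2}
If \textup{(R2)} holds, the number of classes of $\equiv_\mu$ is bounded independently of $\mu$.
\end{lemma}
\begin{proof}
Let $\|\psi\|$ be the depth of the deepest occurrence of $p$ in $\psi$, with $\|p\|=0$, and with $\|\psi\|=0$ if $p$ does not occur. Thus $\|e\|\geq1$ and $\|e^n(p)\|=n\|e\|$. Put
\[
E:=\{\theta(\varepsilon)\mid\theta\in\Theta,\ \varepsilon\in\sub(e)\},\quad
k:=\max_{\eta\in E}\|\eta\|,\quad w:=r(k+1)+1,\quad B:=2^{d|E|(w+k)}.
\]
Note that $\Theta\subseteq E$. Suppose that there are $B+1$ pairwise inequivalent formulas. For each pair choose a formula $\gamma$ and parameters that tell the two apart. Take $m$ greater than $k+\|\gamma\|$ for all the chosen $\gamma$, and let $M:=m+w$. By the pigeonhole principle, two of the $B+1$ formulas, $\alpha$ and $\beta$, satisfy
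\begin{equation}\label{eq:window}
\mu(\eta(e^j(\alpha)))=\mu(\eta(e^j(\beta)))\qquad\text{for all $\eta\in E$ and $m-k\leq j<M$.}
\end{equation}
Name them so that, for the choice made for this pair, $\gamma(\alpha,\bar\chi)\in Y_\mu$ and $\gamma(\beta,\bar\chi)\notin Y_\mu$. By (R2), the statement
\[
s:=\quad\gamma(p,\bar q)\Rightarrow\gamma(e^M(p),\bar q)
\]
is valid. Let $a$ and $b$ be the substitutions that send $\bar q$ to $\bar\chi$, send $p$ to $\alpha$ and to $\beta$ respectively, and fix the other variables. Label $\Theta(s)$ by
\[
\nu(\psi):=\begin{cases}\mu(a(\psi))&\text{if }\|\psi\|<m\|e\|,\\ \mu(b(\psi))&\text{otherwise.}\end{cases}
\]
Then $\nu$ accepts $\gamma(p,\bar q)$. As $p$ occurs in $\gamma$, the label of $\gamma(e^M(p),\bar q)$ is that of $\gamma(e^M(\beta),\bar\chi)$ under $\mu$, and the latter formula is outside $Y_\mu$ by (R2). So $\nu$ refutes $s$. We reach a contradiction by showing that $\nu$ is a $\Theta(s)$-model.

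For $m<n\leq M$, define $h_n:L\to L$ recursively. On variables $h_n$ agrees with $a$; next, $h_n(e^n(p)):=e^n(\beta)$; and on every other compound $h_n$ commutes with the main connective. Two facts follow by induction.
\begin{itemize}
\item[(a)] If $\|\psi\|<n\|e\|$, then $h_n(\psi)=a(\psi)$, since $e^n(p)$ is not a subformula of $\psi$.
\item[(b)] If $\psi=\delta(e^n(p),\bar q)$ for some formula $\delta(p,\bar q)$, then $h_n(\psi)=b(\psi)$. Indeed, when $\delta$ is a compound, $\psi$ either omits $p$ or properly contains $e^n(p)$, so the exceptional clause does not apply to $\psi$.
\end{itemize}

We claim that, for each $\psi\in\Theta(s)$, we have $\nu(\psi)=\mu(h_n(\psi))$ for all but at most $k$ values of $n$. If $\|\psi\|<m\|e\|$, this holds for all $n$ by (a). That covers every $\psi$ coming from a subformula of $\gamma(p,\bar q)$, by the choice of $m$. Otherwise $\nu(\psi)=\mu(b(\psi))$, and $\psi$ has one of the forms $\delta(e^M(p),\bar q)$ or $\eta(e^j(p))$, with $\eta\in E$ and $j<M$. In the first case (b) applies for all $n$. In the second, $m\|e\|\leq\|\psi\|\leq(j+k)\|e\|$. So $j\geq m-k$, and $\mu(a(\psi))=\mu(b(\psi))$ by~\eqref{eq:window}. Now (b) applies if $n\leq j$, and (a) applies if $n>j+k$. This proves the claim.

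Consider an instance $\sigma(\rho)$, lying in $\Theta(s)$, of a schema $\rho$. At most $rk$ values of $n$ are exceptional for one of its formulas. At most $r$ values of $n$ satisfy $e^n(p)=\sigma(\xi)$ for some $\xi\in\sub(\rho)$. Since $w>rk+r$, there is an $n$ of neither kind. Let $\sigma'$ be the substitution $x\mapsto h_n(\sigma(x))$. By induction, $h_n(\sigma(\xi))=\sigma'(\xi)$ for all $\xi\in\sub(\rho)$. Hence, if $\nu$ refuted $\sigma(\rho)$, then $\mu$ would refute $\sigma'(\rho)$, which is impossible.
\end{proof}

In the opposite direction we only need the familiar transcription of truth tables into rules for signed formulas (cf.~\cite{ak,blz}).

\begin{proposition}\label{prop:tables}
A logic determined by a finite set of finite nd-matrices has a finite analytic system of some dimension. If $\Sigma$ is branching, a finite-valued logic has one of dimension two.
\end{proposition}

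Lemmas~\ref{lem:quotient}, \ref{lem:R1} and~\ref{lem:R2}, together with Proposition~\ref{prop:tables}, yield the first characterization.

\begin{theorem}\label{thm:analytic}
For a logic with replacement, the following are equivalent:
\begin{enumerate}
\item it has a finite analytic system of some dimension $d\geq1$;
\item it is determined by a finite set of finite nd-matrices;
\item it is determined by a finite set of finite deterministic matrices.
\end{enumerate}
If $\Sigma$ is branching, they are also equivalent to the existence of a finite analytic two-dimensional system.
\end{theorem}

\begin{corollary}\label{cor:dugundji}
Let $\vdash$ be a single-conclusion logic satisfying \textup{(R1)} or \textup{(R2)} whose theorems are not the tautologies of a finite matrix. Then no finite analytic system, of any dimension, axiomatizes a logic whose single-conclusion part is $\vdash$.
\end{corollary}
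\begin{proof}
Such a logic would have replacement, and so would be determined by finitely many finite matrices. Its theorems would be the tautologies of their product.
\end{proof}

The corollary applies, for instance, to every non-tabular intermediate or normal modal logic, and to infinite-valued {\L}ukasiewicz logic. New connectives offer no escape either. If $\R$ and $\Theta$ use a larger signature, and $\R$ agrees with $\rhd$ on statements over $L$, the three lemmas go through with $Y_\mu\cap L$ in place of $Y_\mu$.

\section{A finite proof system for every recursively enumerable logic}\label{sec:finite}

In this section $\Sigma$ is branching and $\rhd$ is any logic. We will use the second dimension to store, for each finite list of formulas, a certificate that the formulas accepted in the list are compatible with those not accepted. First we describe what is to be certified.

\begin{definition}
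Let $\tau$ be the relational vocabulary with a unary symbol $\Acc$ and a $(k+1)$-ary symbol $\Gr_{\con}$ for each $k$-ary connective $\con$. A \emph{diagram} is a $\tau$-structure $D$ on a set $\{1,\dots,n\}$, with $n\geq1$.
\begin{itemize}
\item $D$ is \emph{realizable} if there are a map $h:\{1,\dots,n\}\to L$ and an admissible set $Y$ such that $\Gr_{\con}(i_1,\dots,i_k,j)$ implies $h(j)=\con(h(i_1),\dots,h(i_k))$, and $\Acc(i)$ holds iff $h(i)\in Y$.
\item $D$ \emph{follows} a sequence $\varphi_1,\dots,\varphi_m$ if $m\leq n$ and $\Gr_{\con}(i_1,\dots,i_k,j)$ holds whenever $\varphi_j=\con(\varphi_{i_1},\dots,\varphi_{i_k})$.
\end{itemize}
\end{definition}

A diagram that follows a sequence may assert more equations than are true of it. Schematic rules cannot prevent this, but it does no harm.

\begin{lemma}\label{lem:pullback}
Let $\varphi_1,\dots,\varphi_m$ enumerate, without repetition, a set closed under subformulas. If a realizable diagram follows this sequence, then there is an admissible $Y$ such that, for $i\leq m$, we have $\varphi_i\in Y$ iff $\Acc(i)$.
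\end{lemma}
\begin{proof}
Let $h$ and $Y'$ realize the diagram. Take a substitution with $\sigma(\varphi_i)=h(i)$ whenever $\varphi_i$ is a variable. By induction on formulas, $\sigma(\varphi_i)=h(i)$ for all $i\leq m$. Put $Y:=\sigma^{-1}[Y']$.
\end{proof}

The certificates come from Fagin's theorem~\cite{fagin}: an isomorphism-closed class of finite structures is in NP iff it is defined by an existential second-order sentence. We need a version of its universal normal form~\cite{leivant}. A \emph{clause} is a universally quantified disjunction of relational atoms and negated relational atoms, without equality. On $\{1,\dots,n\}$, the \emph{standard} relations $\First$, $\Next$ and $\Last$ are $\{1\}$, $\{(i,i+1)\mid i<n\}$ and $\{n\}$.

\begin{lemma}\label{lem:clauses}
Let $\K$ be a class of diagrams in \textup{NP}. There are a finite relational vocabulary $\tau^+\supseteq\tau\cup\{\First,\Next,\Last\}$ and a finite set $C$ of $\tau^+$-clauses such that:
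\begin{enumerate}
\item each member of $\K$ has an expansion satisfying $C$ in which $\First$, $\Next$ and $\Last$ are standard;
\item if a $\tau^+$-structure on $\{1,\dots,n\}$ satisfies $C$, and its relations $\First$, $\Next$ and $\Last$ include the standard ones, then its $\tau$-reduct is in $\K$.
\end{enumerate}
\end{lemma}

Fix such $\K$, $\tau^+$ and $C$. We use codes for a unary symbol $\Nil$, for binary symbols $\mathsf{Cons}$ and $\Pos$, and for each $Q\in\tau^+$, whose arity as a code symbol is increased by one. Codes with a symbol in $\tau^+\cup\{\Pos\}$ are called \emph{records}, and the first argument of a record is its \emph{anchor}. Carrying the input along as an extra argument is a device also used in~\cite[Theorem 2]{givan}.

Write $x\cons y$ for $\mathsf{Cons}[x,y]$, associating to the right. By Lemma~\ref{lem:codes}, every formula $c$ can be written uniquely as
\[
c=\varphi_1\cons\cdots\cons\varphi_n\cons\chi,
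\]
where $n\geq0$ and $\chi$ is not of the form $x\cons y$. The $\varphi_i$ are the \emph{entries} of $c$. Its \emph{positions} are the distinct formulas $c_i:=\varphi_i\cons\cdots\cons\varphi_n\cons\chi$, for $1\leq i\leq n$. We call $c$ a \emph{list} if $n\geq1$ and $\chi$ has the form $\Nil[z]$.

\begin{definition}
The finite two-dimensional system $\R_\K$ has the schemas below. The letters $c,x,y,z,v$, with or without indices, stand here for distinct propositional variables. Every displayed record carries the sign $2$, which we omit.
\begin{description}
\item[(S1)] $\Rightarrow\Pos[x\cons y,\,x\cons y]$\quad and\quad $\Rightarrow\First[x\cons y,\,x\cons y]$.
\item[(S2)] $\Pos[c,\,x\cons y\cons z]\Rightarrow\Pos[c,\,y\cons z]$\quad and\quad $\Pos[c,\,x\cons y\cons z]\Rightarrow\Next[c,\,x\cons y\cons z,\,y\cons z]$.
\item[(S3)] $\Pos[c,\,x\cons\Nil[z]]\Rightarrow\Last[c,\,x\cons\Nil[z]]$.
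\item[(S4)] $\Pos[c,u_0],\dots,\Pos[c,u_k]\Rightarrow\Gr_{\con}[c,u_1,\dots,u_k,u_0]$, for each $k$-ary connective $\con$, where $u_0:=\con(x_1,\dots,x_k)\cons y_0$ and $u_i:=x_i\cons y_i$ for $1\leq i\leq k$.
\item[(S5)] $\Pos[c,\,x\cons y],\ 1{:}x\Rightarrow\Acc[c,\,x\cons y]$\quad and\quad $\Acc[c,\,x\cons y]\Rightarrow1{:}x$.
\item[(S6)] One schema for each clause in $C$, with variables $v_1,\dots,v_l$, say. Its antecedent consists of $\Pos[c,c]$, $\Pos[c,v_1],\dots,\Pos[c,v_l]$ and a record $Q[c,\bar v]$ for each literal $\neg Q(\bar v)$ of the clause. Its succedent consists of a record $Q[c,\bar v]$ for each literal $Q(\bar v)$ of the clause.
\end{description}
\end{definition}

Inspection of the schemas shows the following.
\begin{itemize}
\item[($\dagger$)] In each rule instance, the formulas with sign $2$ are records with a common anchor, which we call the anchor of the instance. Each argument of these records, and each formula with sign $1$, is a subformula of the anchor or of an argument of a record occurring with sign $2$ in the antecedent.
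\end{itemize}
The next two lemmas say that certificates can be written at any anchor, and can be read back at any list.

\begin{lemma}\label{lem:write}
Suppose that $\K$ contains all realizable diagrams. For each admissible $Y$ and each formula $c$ there is a set $N(c,Y)$ of records with anchor $c$ with the following property. If a labelling of $L$ accepts exactly $Y$ and, among the records with anchor $c$, rejects exactly $N(c,Y)$, then it refutes no instance with anchor $c$. Consequently, every one-dimensional statement provable in $\R_\K$ is valid in $\rhd$.
\end{lemma}
\begin{proof}
Let $c$ have entries $\varphi_1,\dots,\varphi_n$. If $n=0$, take $N(c,Y):=\varnothing$. Then (S1) has no instance with anchor $c$, and all other schemas have a record in the antecedent.

If $n\geq1$, consider the diagram in which $\Gr_{\con}(i_1,\dots,i_k,j)$ holds iff $\varphi_j=\con(\varphi_{i_1},\dots,\varphi_{i_k})$, and $\Acc(i)$ holds iff $\varphi_i\in Y$. It is realizable, so it has an expansion as in Lemma~\ref{lem:clauses}(1). Let $N(c,Y)$ consist of the records $\Pos[c,c_i]$ and of the records $Q[c,c_{i_1},\dots,c_{i_l}]$ such that $Q(i_1,\dots,i_l)$ holds in the expansion. The instances of (S1)--(S3) are respected because $\First$, $\Next$ and $\Last$ are standard; here we use that a position $x\cons y\cons z$ is not the last one, while a position $x\cons\Nil[z]$ is. Those of (S4) and (S5) are respected by the definition of the diagram, and those of (S6) because the expansion satisfies $C$.

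Records with different anchors are different formulas. So accepting $Y$ and rejecting $\bigcup_cN(c,Y)$ gives a model. Thus every invalid one-dimensional statement is refuted by a model, and is unprovable.
\end{proof}

\begin{lemma}\label{lem:read}
Let $c$ be a list with entries $\varphi_1,\dots,\varphi_n$. Let $\Lambda$ contain these entries and all records whose arguments are positions of $c$. For each $\Lambda$-model $\mu$ of $\R_\K$ there is a diagram in $\K$, on $\{1,\dots,n\}$, that follows $\varphi_1,\dots,\varphi_n$ and in which $\Acc(i)$ holds iff $\mu$ accepts $\varphi_i$.
\end{lemma}
\begin{proof}
For $Q\in\tau^+$, let $Q(i_1,\dots,i_l)$ hold iff $\mu$ rejects $Q[c,c_{i_1},\dots,c_{i_l}]$. Since $c=c_1$, all the instances we are about to use lie in $\Lambda$. By (S1)--(S3), every $\Pos[c,c_i]$ is rejected, and $\First$, $\Next$ and $\Last$ include the standard relations. By (S6) the structure satisfies $C$, so its $\tau$-reduct is in $\K$. By (S4) the reduct follows the sequence, and (S5) gives the condition on $\Acc$.
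\end{proof}

It remains to choose $\K$. For the first choice, long lists provide the time needed to run an enumeration.

\begin{theorem}\label{thm:re}
Let $\Sigma$ be branching and $d\geq2$. A logic has a finite $d$-dimensional system iff it is recursively enumerable.
\end{theorem}
\begin{proof}
The proofs of finite statements in a finite system can be enumerated, which gives one direction. For the other it suffices to take $d=2$. Fix a Turing machine that enumerates the finite valid statements $\Phi\Rightarrow\Psi$, each together with a repetition-free sequence $\varphi_1,\dots,\varphi_m$ of its subformulas. Say that a diagram \emph{violates} such an output if it follows the sequence, $\Acc(i)$ holds whenever $\varphi_i\in\Phi$, and $\Acc(i)$ fails whenever $\varphi_i\in\Psi$. Let $\K$ consist, for each $n$, of the diagrams on $\{1,\dots,n\}$ that violate no output completed in the first $n$ steps. This class is decidable in polynomial time. By Lemma~\ref{lem:pullback} it contains all realizable diagrams, so $\R_\K$ is sound by Lemma~\ref{lem:write}.

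Let a finite valid statement be output, with the sequence $\varphi_1,\dots,\varphi_m$, within $n>m$ steps. Extend the sequence arbitrarily to length $n$ and form a list with these entries. If a model refuted the statement, Lemma~\ref{lem:read} would give a diagram in $\K$ on $\{1,\dots,n\}$ violating that output, which is absurd. So the statement is provable. Since $\rhd$ is finitary, $\R_\K$ axiomatizes it.
\end{proof}

For the second choice we take the realizable diagrams themselves.

\begin{lemma}\label{lem:np}
If $\rhd$ is in \textup{coNP}, the class of realizable diagrams is in \textup{NP}.
\end{lemma}

\begin{theorem}\label{thm:conp}
Let $\Sigma$ be branching and $d\geq2$. A logic has a finite polynomially local $d$-dimensional system iff it is in \textup{coNP}.
\end{theorem}
\begin{proof}
Given such a system, a finite one-dimensional statement $s$ is invalid iff some $\Lambda(s)$-model refutes it. One can guess a labelling of $\Lambda(s)$ and check it in polynomial time, by matching each of the finitely many schemas against tuples of members of $\Lambda(s)$. So the logic is in coNP.

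Conversely, let $\rhd$ be in coNP and let $\K$ be the class of realizable diagrams. By Lemmas~\ref{lem:np} and~\ref{lem:write}, $\R_\K$ is defined and sound. Let $s$ be any finite two-dimensional statement; it may well mention records. Enumerate $S:=\sub(s)\cup\{p\}$ without repetition as $\varphi_1,\dots,\varphi_n$, and put $c:=\varphi_1\cons\cdots\cons\varphi_n\cons\Nil[p]$. Let $\Lambda(s)$ consist of $S$, the records with all arguments in $S$, and the records whose arguments are positions of $c$. This set is computable in polynomial time.

We claim that \emph{each $\Lambda(s)$-model $\mu$ agrees on $S$ with a model $\mu^*$ that accepts an admissible set}. By Lemmas~\ref{lem:read} and~\ref{lem:pullback}, there is an admissible $Y$ whose members in $S$ are exactly the members of $S$ accepted by $\mu$. Let $\mu^*$ accept exactly $Y$, and let it reject:
\begin{itemize}
\item a record with anchor $c'\notin S$ iff it belongs to $N(c',Y)$;
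\item a record with anchor in $S$ iff all its arguments are in $S$ and $\mu$ rejects it;
\item any other formula iff it is in $S$ and $\mu$ rejects it.
\end{itemize}
A record in $S$ has all its arguments in $S$, so $\mu^*$ agrees with $\mu$ on $S$. By Lemma~\ref{lem:write}, $\mu^*$ refutes no instance with anchor outside $S$. Suppose that it refutes an instance with anchor in $S$. The records with sign $2$ in the antecedent are rejected by $\mu^*$, so their arguments are in $S$. By ($\dagger$), all records with sign $2$ in the instance have their arguments in $S$, and any formula with sign $1$ is in $S$. Hence the instance lies in $\Lambda(s)$ and is refuted by $\mu$ too. This contradiction proves the claim.

Now suppose that $s$ has no proof within $\Lambda(s)$. By Lemma~\ref{lem:models} and the claim, $s$ is refuted by a model that accepts an admissible set. So $s$ is unprovable, which gives polynomial locality. If $s$ is one-dimensional, it is moreover invalid, which gives completeness for finite statements and hence for all.
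\end{proof}

\begin{example}
The finitary infinite-valued {\L}ukasiewicz logic is in coNP: to refute a statement, guess which linear piece of a truth function applies at each subformula, and solve the resulting linear inequalities. So it has a finite polynomially local two-dimensional system. By Corollary~\ref{cor:dugundji}, it has no finite analytic system in any dimension.
\end{example}

\section{Intuitionistic logic has no polyadically analytic system}\label{sec:ramsey}

Theorem~\ref{thm:analytic} depends on $\Theta$ being unary, as an adaptation of the sequents of relations of~\cite{bf} shows.

\begin{example}\label{ex:godel}
Consider the finitary G\"odel logic on $[0,1]$, with $\land,\lor,\to,\bot$ and designated value $1$, and take a binary code symbol $\mathsf{Le}$. Say that a labelling \emph{describes} a valuation $g$ if it accepts $\varphi$ iff $g(\varphi)=1$, and rejects $\mathsf{Le}[\varphi,\psi]$ iff $g(\varphi)\leq g(\psi)$. Let $F:=\{p,q,q',\bot,p\land q,p\lor q,p\to q\}$. Take as schemas all statements, built from the signed formulas $1{:}\varphi$ and $2{:}\mathsf{Le}[\varphi,\psi]$ with $\varphi,\psi\in F$, that no such labelling refutes. This finite system is sound.

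Let $\Theta:=\{p,\mathsf{Le}[p,q]\}$ and let $s$ be finite. In a $\Theta(s)$-model, $\mathsf{Le}$ defines a total preorder on $\sub(s)$. The accepted formulas, if any, form the top class, and $\bot$, if present, is not accepted and lies in the bottom class. Number the classes increasingly in $[0,1]$, giving $1$ to the accepted class only, and $0$ to the class of $\bot$. A compound and its immediate subformulas are then ordered, among themselves and relative to $1$, as under some valuation. This information fixes the G\"odel operations, so the numbering extends to a valuation. Some labelling that describes it agrees with the given one on $\sub(s)$. Hence the system is complete and $\Theta$-analytic.
\end{example}

To see the limits of this more generous notion we need another tool. A relational structure is \emph{irreducible} if any two distinct elements occur together in a tuple of one of its relations. An \emph{ordered} structure carries in addition a linear order, which embeddings between ordered structures must preserve.

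\begin{theorem}[Ne\v{s}et\v{r}il and R\"odl~\cite{nr}; see also~\cite{hn}]\label{thm:nr}
Let $\mathcal F$ be a set of finite irreducible structures in a finite relational vocabulary. Let $\mathcal C$ be the class of finite ordered structures into which no member of $\mathcal F$ embeds. For all $A,B\in\mathcal C$ and $t\geq1$ there is $C\in\mathcal C$ with the following property. For each colouring with $t$ colours of the embeddings of $A$ into $C$, there is a copy of $B$ in $C$ such that all embeddings of $A$ into that copy have the same colour.
\end{theorem}

We use it, in the manner of the canonical functions of~\cite{bopi}, to make the additional dimensions of a model behave uniformly.

\begin{definition}
A \emph{pattern} consists of a finite set $X$ of at least two variables and finite sets $\Gamma,\Phi,\Psi$ of formulas such that: no variable of $X$ occurs in $\Gamma\cup\Psi$; each member of $\Phi$ contains some, but not all, variables of $X$; and any two variables of $X$ occur together in some member of $\Phi$. Take distinct new variables $x^t$, for $x\in X$ and $t\in\omega$. Given a map $f$ into $\omega$, defined on the variables of $X$ that occur in $\psi$, let $\psi^f$ result from $\psi$ by replacing each such $x$ with $x^{f(x)}$. A finite set $\Phi'$ of formulas $\varphi^f$, with $\varphi\in\Phi$, is \emph{scattered} if there is no single $f:X\to\omega$ with $\{\varphi^f\mid\varphi\in\Phi\}\subseteq\Phi'$.
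\end{definition}

\begin{lemma}\label{lem:wide}
Let $\R$ be a finite $d$-dimensional system for $\rhd$, and consider a pattern such that $\Gamma\cup\Phi'\nrhd\Psi$ for every scattered $\Phi'$. Then every proof of $\Gamma\cup\Phi\Rightarrow\Psi$ uses a rule instance in which all variables of $X$ occur.
\end{lemma}
\begin{proof}
Suppose that some proof uses no such instance. Let $\Lambda$ be the finite set of formulas in the statement and in the proof. For $\psi\in\Lambda$, the set $X_\psi$ of variables of $X$ occurring in $\psi$ is a proper subset of $X$.

Order $X$ linearly. Let $H$ be the structure on $X$ with one relation $R_\varphi$ for each $\varphi\in\Phi$, whose only tuple lists $X_\varphi$ in increasing order. Write $H[J]$ for the ordered substructure induced on $J\subseteq X$. Let $\mathcal F$ consist of the structures onto which $H$ has a surjective homomorphism, where homomorphisms disregard the order. These structures are irreducible, and the class $\mathcal C$ of Theorem~\ref{thm:nr} consists of the finite ordered structures to which $H$ has no homomorphism. Let $B$ be an ordered disjoint union of the structures $H[X\setminus\{x\}]$, for $x\in X$. A homomorphism from $H$ to $B$ would land in a single summand, but in each summand some relation is empty. So $B\in\mathcal C$.

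Apply Theorem~\ref{thm:nr} successively, once for each $H[J]$ with $\varnothing\neq J\subsetneq X$, with $2^{d|\Lambda|}$ colours. We obtain $C\in\mathcal C$ such that, given a colouring for each $J$, a single copy of $B$ works for all of them. We may assume that the universe of $C$ is included in $\omega$. Let $\Phi'$ consist of the formulas $\varphi^f$ such that $\varphi\in\Phi$ and $f$ sends the tuple of $R_\varphi^H$ into $R_\varphi^C$. As $H$ has no homomorphism to $C$, the set $\Phi'$ is scattered. Hence some model $\mu$ refutes $\Gamma\cup\Phi'\Rightarrow\Psi$.

Colour an embedding $f:H[J]\to C$ by the family of labels $\mu(\psi^f)$, for $\psi\in\Lambda$ with $X_\psi=J$. Identify $B$ with a copy that works for these colourings. For $\psi\in\Lambda$, put $\nu(\psi):=\mu(\psi^f)$, where $f$ is any embedding of $H[X_\psi]$ into $B$; if $X_\psi=\varnothing$, put $\nu(\psi):=\mu(\psi)$. Such embeddings exist, and the choice does not matter. For $\varphi\in\Phi$ we have $\varphi^f\in\Phi'$, so $\nu$ refutes $\Gamma\cup\Phi\Rightarrow\Psi$.

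An instance used in the proof omits some $x\in X$. Let $f$ embed $H[X\setminus\{x\}]$ into $B$. Then $\nu(\psi)=\mu(\psi^f)$ for all formulas $\psi$ of the instance. As $\mu$ does not refute the renamed instance, $\nu$ does not refute the original one. Starting at the root of the proof, we can thus always pass to a child whose whole label holds under $\nu$. The resulting branch is not discontinued and does not meet $\Psi$, a contradiction.
\end{proof}

Suppose that $\R$ is $\Theta$-analytic, that its schemas have at most $r$ formulas, and that the members of $\Theta$ have at most $k$ variables. Put $K:=rk$. Then:
\begin{itemize}
\item[($\ddagger$)] every provable statement has a proof in which the variables of each rule instance are among those of at most $K$ formulas of the statement.
\end{itemize}
We give two families of patterns that defeat every $K$. The first is modelled on Statman's encoding of quantifiers~\cite{statman}.

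\begin{theorem}\label{thm:ipc}
Let $\rhd$ be a logic whose finite single-conclusion statements in the connective $\to$ are valid exactly when they are intuitionistically valid. Then $\rhd$ has no finite polyadically analytic system in any dimension.
\end{theorem}
\begin{proof}
Assume ($\ddagger$), and take $n>2K$ with $n\geq3$. Let $X:=\{x_1,\dots,x_n\}$, and take further variables $z_0,\dots,z_n$ and $y_{ij}$, for $1\leq i<j\leq n$. Let $\Phi$ consist of
\[
\varphi_i:=(x_i\to z_i)\to z_{i-1}\qquad\text{and}\qquad\varphi_{ij}:=x_i\to(x_j\to y_{ij}).
\]
Let $\Gamma$ consist of the formula $y_{12}\to(y_{13}\to\cdots(y_{n-1,n}\to z_n))$, in which all $y_{ij}$ occur, and let $\Psi:=\{z_0\}$. This is a pattern, and $\Gamma\cup\Phi\rhd z_0$. Indeed, $z_n$ follows under the hypotheses $x_1,\dots,x_n$, and discharging $x_n,\dots,x_1$ in turn yields $z_{n-1},\dots,z_0$.

Let $\Phi'$ be scattered. We show that $\Gamma\cup\Phi'\nrhd z_0$. Let $T_i$ be the set of those $t$ for which $(x_i^t\to z_i)\to z_{i-1}$ is in $\Phi'$. We may assume that each $T_i$ is non-empty, since adding such formulas with a hitherto unused superscript keeps $\Phi'$ scattered. Consider the Kripke model whose worlds are the sequences $(t_1,\dots,t_l)\in T_1\times\cdots\times T_l$, for $0\leq l\leq n$, ordered by extension. At such a world:
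\begin{itemize}
\item $x_i^t$ is true iff $i\leq l$ and $t=t_i$;
\item $z_i$ is true iff $i<l$;
\item $y_{ij}$ is true iff $j\leq l$ and $x_i^{t_i}\to(x_j^{t_j}\to y_{ij})$ is in $\Phi'$.
\end{itemize}
The copies of $\varphi_{ij}$ in $\Phi'$ are true everywhere. So are those of $\varphi_i$: if $z_{i-1}$ is false at a world and $t\in T_i$, the world extends to one of length $i$ ending in $t$, where $x_i^t$ is true and $z_i$ is false. As $\Phi'$ is scattered, no world makes all $y_{ij}$ true, so the formula in $\Gamma$ is true everywhere. But $z_0$ is false at the root.

By Lemma~\ref{lem:wide}, each proof of $\Gamma\cup\Phi\Rightarrow z_0$ uses an instance containing all of $X$. Each formula of this statement has at most two variables from $X$, so this contradicts ($\ddagger$).
\end{proof}

Intuitionistic logic is PSPACE-complete~\cite{statman}, so one might suspect that complexity is the only obstacle. To show that it is not, we borrow a result of Grohe and Marx~\cite{grohe}, together with a variant of their hypergraphs. Consider a constraint satisfaction instance of size $N$ whose relations are listed explicitly. Suppose that its constraints can be given non-negative weights with sum $w$, in such a way that those involving any one variable weigh at least $1$ in total. Then its solutions can be enumerated in time $N^{w+O(1)}$.

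\begin{theorem}\label{thm:ptime}
Over every branching signature there is a logic, decidable in polynomial time, that has no finite polyadically analytic system in any dimension.
\end{theorem}
\begin{proof}
For $n\geq2$, let $X_n$ consist of a variable $x_U$ for each $n$-element set $U\subseteq\{1,\dots,2n-1\}$. For $1\leq i\leq2n-1$, take a code symbol $Q_{n,i}$ with number $n^2+i$ and arity $\binom{2n-2}{n-1}$. Let $\varphi_{n,i}$ be its code whose arguments are the variables $x_U$ with $i\in U$, in lexicographic order, and let $\Phi_n:=\{\varphi_{n,1},\dots,\varphi_{n,2n-1}\}$. Define a logic by
\[
\Phi\rhd\Psi\quad\text{iff}\quad\Phi\cap\Psi\neq\varnothing\ \text{ or }\ \sigma[\Phi_n]\subseteq\Phi\text{ for some $n$ and $\sigma$.}
\]
Its admissible sets are those that include no $\sigma[\Phi_n]$.

Let $\Phi$ be finite. We need only consider those $n$ for which $\Phi$ contains a code with symbol $Q_{n,1}$, and for these both $n$ and $|X_n|$ are at most $2|\sub(\Phi)|$. Whether $\sigma[\Phi_n]\subseteq\Phi$ for some $\sigma$ is a constraint satisfaction problem on the variables $X_n$. Its $i$-th constraint lists the argument tuples of the codes in $\Phi$ with symbol $Q_{n,i}$. Each variable is involved in $n$ constraints, so we may give each constraint the weight $1/n$, with sum less than $2$. Hence the logic is decidable in polynomial time.

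Any two of the sets $U$ intersect, so $X_n$ and $\Phi_n$, with $\Gamma=\Psi=\varnothing$, form a pattern. Let $\Phi'$ be scattered, and suppose that $\sigma[\Phi_m]\subseteq\Phi'$. By Lemma~\ref{lem:codes}, $m=n$ and $\sigma$ sends each $x\in X_n$ to some $x^t$, contrary to scatteredness. So $\Phi'\nrhd\varnothing$. By Lemma~\ref{lem:wide}, each proof of the valid statement $\Phi_n\Rightarrow\varnothing$ uses an instance containing all of $X_n$. However, any $n-1$ members of $\Phi_n$ omit the variable $x_U$ where $U$ consists of the remaining $n$ indices. For $n>K$, this contradicts ($\ddagger$).
\end{proof}

\section{Concluding remarks}

We have considered four classes of logics: those with a finite system that is analytic, polyadically analytic, polynomially local, or unrestricted. Each is included in the next. The first inclusion is proper by Example~\ref{ex:godel} and Corollary~\ref{cor:dugundji}, and the second by Theorems~\ref{thm:conp} and~\ref{thm:ptime}. The third is proper by Theorems~\ref{thm:re} and~\ref{thm:conp}, since some recursively enumerable logics are undecidable. Over branching signatures, the two largest classes are coNP and the recursively enumerable logics, and two dimensions suffice for both.

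These results locate the example of~\cite{gm}. The finiteness of the system for \textbf{mCi} is an instance of a fact about all recursively enumerable logics. Its analyticity is special: as \textbf{mCi} has no finite one-dimensional system, it is not finite-valued, and Theorem~\ref{thm:analytic} shows that an analytic system is possible only because both (R1) and (R2) fail. Unlike that system, ours use rejection as storage, and make no claim to capture a natural notion of denial.

The branching assumption cannot be dropped from Theorem~\ref{thm:re}. If all connectives are unary, the existence of a refuting model is a monadic second-order property of the forest of formulas, so every finite system is decidable by Rabin's theorem~\cite{rabin}. Yet with two unary connectives $g$ and $h$, the axioms $gh^ng(p)$, for $n$ in an undecidable recursively enumerable set, give an undecidable recursively enumerable logic.

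We have not characterized the analytic case in the absence of replacement, nor the polyadically analytic case. A concrete question is whether infinite-valued {\L}ukasiewicz logic has a finite polyadically analytic system in some dimension.

\appendix
\section{Detailed proofs}

\begin{proof}[Proof of Lemma~\ref{lem:models}]
Suppose that a $\Lambda$-model refutes $\Phi\Rightarrow\Psi$, and consider a purported proof within $\Lambda$. The label of the root holds under the model. Whenever the label of an inner node holds, so does that of one of its children. This gives a branch that is not discontinued and does not meet $\Psi$.

Conversely, suppose that there is no proof within $\Lambda$. A proof needs only finitely many members of the antecedent. So, by Zorn's lemma, there is a maximal set $\Phi^*\supseteq\Phi$ of signed formulas over $\Lambda$ such that $\Phi^*\Rightarrow\Psi$ has no proof within $\Lambda$. It is disjoint from $\Psi$, so the labelling under which exactly $\Phi^*$ holds refutes the statement. Suppose that this labelling refutes a rule instance lying in $\Lambda$. By maximality, $\Phi^*\cup\{u\}\Rightarrow\Psi$ has a proof within $\Lambda$ for each $u$ in the succedent of the instance. Applying the instance and continuing with these proofs proves $\Phi^*\Rightarrow\Psi$ within $\Lambda$, a contradiction.
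\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tables}]
The range of a valuation induces a total sub-nd-matrix. Replacing each given nd-matrix by its total sub-nd-matrices, we may assume that all are total. Let $V$ be the disjoint union of their sets of values. We use a signed formula $\langle v\rangle\varphi$ to say that $\varphi$ has the value $v$. For the first assertion, it is $i_v{:}\varphi$, with a separate sign $i_v>1$ for each $v$, and $\Theta:=\{p\}$. For the second, it is $2{:}v[\varphi]$, with each $v$ a unary code symbol, and $\Theta:=\{p\}\cup\{v[p]\mid v\in V\}$. The schemas are:
\begin{itemize}
\item $\Rightarrow\{\langle v\rangle p\mid v\in V\}$, and $\langle v\rangle p,\langle v'\rangle p\Rightarrow\varnothing$ for $v\neq v'$;
\item $\langle v\rangle p,\langle v'\rangle q\Rightarrow\varnothing$, for $v$ and $v'$ from different nd-matrices;
\item $\langle v_1\rangle p_1,\dots,\langle v_k\rangle p_k,\langle v\rangle\con(p_1,\dots,p_k)\Rightarrow\varnothing$, for values from one nd-matrix with $v\notin\con(v_1,\dots,v_k)$;
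\item $\langle v\rangle p\Rightarrow1{:}p$ for designated $v$, and $\langle v\rangle p,1{:}p\Rightarrow\varnothing$ for the other $v$.
\end{itemize}
Given a valuation $g$, accept $\varphi$ iff $g(\varphi)$ is designated, and let $\langle v\rangle\varphi$ hold iff $g(\varphi)=v$. This is unambiguous by Lemma~\ref{lem:codes}, and it gives a model however the remaining signed formulas are decided. So the system is sound.

A $\Theta(s)$-model $\mu$ assigns to each member of $\sub(s)$ exactly one value. These values lie in a single nd-matrix and respect its tables and its designated set. By totality, the assignment extends to a valuation $g$. The model obtained from $g$ can be chosen to agree with $\mu$ on $\sub(s)$; for the second assertion, note that $v[\varphi]\in\sub(s)$ implies $\varphi\in\sub(s)$. By Lemma~\ref{lem:models}, the system is complete and $\Theta$-analytic.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clauses}]
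By Fagin's theorem, there is a first-order sentence $\xi$, over $\tau$, a symbol $<$ and further relation symbols, such that a diagram is in $\K$ iff it has an expansion satisfying $\xi$ in which $<$ is the natural order. We may assume that $\xi$ uses neither $\forall$ nor equality, as the latter is definable from $<$ without quantifiers.

Start with clauses saying that $<$ is irreflexive and transitive and includes $\Next$. If $\Next$ includes the standard relation, they force $<$ to be the natural order. Add the clauses
\[
\neg(\Next(x,y)\land x<z\land z<y),\qquad\neg(\First(y)\land x<y),\qquad\neg(\Last(x)\land x<y).
\]
If $\First$, $\Next$ and $\Last$ include the standard relations, they are now forced to equal them.

Next remove the quantifiers of $\xi$ from the inside out. Replace a subformula $\exists y\,\zeta(\bar x,y)$, with $\zeta$ quantifier-free, by an atom $E(\bar x)$, and add the universal closures of
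\begin{gather*}
\First(y)\to\bigl(W(\bar x,y)\leftrightarrow\zeta(\bar x,y)\bigr),\qquad
\Last(y)\to\bigl(E(\bar x)\leftrightarrow W(\bar x,y)\bigr),\\
\Next(y,z)\to\bigl(W(\bar x,z)\leftrightarrow(W(\bar x,y)\lor\zeta(\bar x,z))\bigr),
\end{gather*}
where $E$ and $W$ are new symbols, and $E$ may be nullary. Over the standard relations, these hold iff $W(\bar x,y)$ expresses $\exists y'{\leq}y\,\zeta(\bar x,y')$ and $E(\bar x)$ expresses $\exists y\,\zeta(\bar x,y)$. In the end $\xi$ has become quantifier-free. Add it, and put everything in conjunctive normal form to obtain $C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:np}]
Let $h$ and $Y$ realize a diagram on $\{1,\dots,n\}$, and let $Z$ be the range of $h$. Define $\varphi^\circ$, for $\varphi\in Z$, recursively. If $\varphi=\con(\varphi_1,\dots,\varphi_k)$ with all $\varphi_i\in Z$, let $\varphi^\circ:=\con(\varphi_1^\circ,\dots,\varphi_k^\circ)$. Otherwise let $\varphi^\circ$ be a variable $p_\varphi$, chosen distinct for distinct $\varphi$. A substitution $\sigma$ with $\sigma(p_\varphi)=\varphi$ satisfies $\sigma(\varphi^\circ)=\varphi$ throughout $Z$. Hence the map $i\mapsto h(i)^\circ$ and the set $\sigma^{-1}[Y]$ also realize the diagram. The range of this map is closed under subformulas and has at most $n$ members.

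Thus a diagram is realizable iff there is a map $h$ with at most $n$ subformulas in its range that respects the relations $\Gr_{\con}$ and satisfies
\[
\{h(i)\mid\Acc(i)\}\nrhd\{h(i)\mid\text{not }\Acc(i)\}.
\]
One can guess $h$, as a graph with at most $n$ nodes, together with a certificate of polynomial size for this last condition.
\end{proof}

\end{document}
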